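# A PROOF OF HOLE BINDING IN THE TWO DIMENSIONAL t–J_z MODEL FOR J_z/t ≥ 0.4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two holes are proved to bind in the $t$–$J_z$ model on the infinite square lattice at every coupling $J_z/t\ge 0.4$, with a binding energy of at least $J_z/50$. Previous evidence for binding in the regime $t>J_z$ came from finite clusters and approximate analytical theories. The main new ingredient is a lower bound on the one-hole energy that takes every spin configuration into account. At $J_z/t=0.4$ it lies within 1% of the numerical value. It is combined with an explicit $p$-wave state for two holes, and all steps can be checked by hand. The interval between the numerical threshold $0.18$ and $0.4$ is not covered.

PACS Indices: 71.10.Fd, 74.20.Mn, 75.10.Jm

---

Whether two holes in an antiferromagnet attract each other is among the oldest questions raised by the cuprate superconductors. It is difficult because the hopping exceeds the exchange, and because the binding energy is a small difference of large numbers. The $t$–$J_z$ model is the simplest setting that retains both difficulties. A moving hole leaves a string of overturned spins [1,2], which a second hole can erase. Fermi statistics frustrates this joint motion, however, and the early string calculations reached mixed conclusions [3,4]. Riera and Dagotto [5] studied the problem with a Lanczos method in a reduced basis. Extrapolating from clusters of up to 50 sites, they found binding for $J_z/t\gtrsim0.18$. Diagrammatic and numerical work has since supported the existence of $p$-wave pairs at realistic couplings [6,7].

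These calculations do not prove binding. A truncated basis gives upper bounds, whereas a proof needs a *lower* bound on the one-hole energy. The need to know this energy precisely is stressed in Ref. [8]. String theories do not bound it, since they omit closed paths that lower it. Cluster bounds of Anderson's type [9] have errors proportional to the volume. Estimating the hopping by its norm proves binding only for $J_z>16t$, and no proof appears to have been published for an explicit coupling with $J_z<t$.

This paper supplies such a proof. The Hamiltonian is

$$
H=J_z\sum_{\langle ij\rangle}\Big(S^z_iS^z_j-\tfrac14n_in_j\Big)-t\sum_{\langle ij\rangle,s}\big(\bar c^\dagger_{is}\bar c_{js}+{\rm h.c.}\big), \tag{1}
$$

with double occupancy excluded. Let $e_n$ be the bottom of the spectrum with $n$ holes on the infinite lattice, measured from the Néel energy. All configurations with finitely many overturned spins are allowed, and neither the momentum nor $S^z$ is fixed. The result is

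$$
\Delta_2\equiv e_2-2e_1\le-\frac{J_z}{50}\qquad\text{for all } J_z/t\ge0.4 . \tag{2}
$$

The same bound holds in the bulk limit of periodic clusters. The range includes $J_z/t=0.4$, a standard choice for the cuprates. From now on $t=1$ and $J=J_z$.

A configuration is specified by the hole positions and by the finite set $F$ of sites whose spins are opposite to the Néel pattern. When a hole hops from $x$ to $y$, there are two possibilities. If $y\notin F$, the site $x$ is added to $F$. If $y\in F$, the site $y$ is removed from $F$. Let $A^\dagger$ be the sum of the hops of the first kind. Writing the electron as a spinless fermionic hole times a bosonic spin, and changing the sign of the hole operators on one sublattice, gives

$$
H=\tfrac J2\,b-(A+A^\dagger) \tag{3}
$$

relative to the Néel energy. Here $b$ counts the bonds that do not join two antiparallel spins. Wave functions are antisymmetric in the hole positions.

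The method for the lower bound is as follows. For one hole, call $\omega'$ a *child* of the configuration $\omega$, and $\omega$ a *parent* of $\omega'$, if a hop that enlarges $F$ leads from $\omega$ to $\omega'$. Give each such hop a weight $g>0$. Applying $2|\phi(\omega)\phi(\omega')|\le g|\phi(\omega)|^2+|\phi(\omega')|^2/g$ to every hopping term yields

$$
e_1\ge\inf_\omega\Big[\tfrac J2\,b(\omega)-I(\omega)-O(\omega)\Big],\qquad I=\sum_{\rm parents}\frac1g,\quad O=\sum_{\rm children}g . \tag{4}
$$

This is the weighted Schur test, a discrete relative of Barta's local energy bound [10]. On a lattice without loops, the best weights are given by the continued fraction of the retraceable path approximation [2,6]. On the square lattice there are infinitely many other configurations to control, including loops, detached defects and antiphase domains. A geometric inequality reduces them to finitely many cases.

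Let the hole be at $x$, and define three integers:

- $p$ is the number of bonds with exactly one end in $F$.
- $k$ is the number of neighbors of $x$ that belong to $F$.
- $m$ is the number of two-step paths $x\to y\to z$ with $y\notin F$ and $z\in F$.

Then $b=4+p-k$, and there are $k$ parents and $4-k$ children. Denoting the values for a child by primes, one has

$$
p'=p+4-2k,\qquad \sum_{\rm children}(k'-1)=m,\qquad p\ge4k+2m . \tag{5}
$$

The two equalities follow from the hopping rule. To prove the inequality, take a unit vector $\hat n$. Consider the bonds on the half-line from $x$ in the direction $\hat n$, together with those on the full line through $x+\hat n$ perpendicular to $\hat n$. The four sets obtained in this way are disjoint.

If $x+\hat n\in F$, the half-line and the line each enter and leave $F$, so they contribute at least 4 to $p$. If $x+\hat n\notin F$, each neighbor of $x+\hat n$ in $F$ lies on a different one of the three half-lines that leave $x+\hat n$ forward or sideways. Such a half-line starts and ends outside $F$, so it contributes at least 2. Summing over $\hat n$ proves Eq. (5).

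The simplest choice of weights is a constant $g=\lambda$, with $1/\lambda-\lambda=3J/2$. Since $b\ge4+3k$, Eq. (4) gives

$$
e_1\ge2J-4\lambda,\qquad \lambda=\tfrac12\big(\sqrt{s^2+4}-s\big),\quad s=\tfrac32J . \tag{6}
$$

This will suffice for $J\ge2$.

At $J=0.4$ the weights must be chosen more carefully. A word in the steps E, N, W, S will denote the configuration reached by making those steps from $F=\emptyset$, together with its images under the lattice symmetries. A hop whose child is named in Table 1 receives the weight listed there. Any other hop receives the weight of the class $(p,k)$ or $(p,k,m)$ of its child, listed in Table 2.

There are two exceptions. The configurations EENW and ENES each have a second parent, reached by hopping onto the second site of the string. In both cases that parent has a disconnected $F$ and belongs to the class $(10,2,1)$. The hops from these second parents receive the weight $1.6$.

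The two tables cover all configurations. Indeed, $p$ is even and Eq. (5) restricts $k$ and $m$. If $0<p\le6$, then $F$ is a single site or a domino, and for $k=1$ this gives only E, EE and EN.

Table 1 lists the children of each named configuration, which fixes $O$. In Table 2, $\bar O$ is the largest sum of weights allowed by Eq. (5) and by $k'\le p'/4$. A named configuration never has a larger weight than its class, apart from the two exceptional hops, and those enter only the row $(10,2,1)$. As an example, a configuration of class $(12,1)$ has three children with $p'=14$, $k'\le3$ and $\sum(k'-1)\le4$. The worst case is $k'=3,3,1$, which gives $\bar O=0.75+0.75+0.40$.

Writing $\bar O=O$ for Table 1, every row of both tables satisfies

$$
I+\bar O\le0.2\,b+1.646 . \tag{7}
$$

The same weights also serve at $J=0.8$ after multiplication by $0.8$. By Eq. (7), the bracket in Eq. (4) is then at least $0.15\,b-2.0575+0.45\,\bar O$. For $b\ge12$ this exceeds $-0.26$. Among the rows with $b\le11$ it is smallest for E, where it exceeds $-0.374$. Together with Eq. (6), we have obtained

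$$
e_1(0.4)\ge-1.646,\qquad e_1(0.8)\ge-0.374,\qquad e_1(2)\ge2.788 . \tag{8}
$$

For two holes an upper bound is needed. The trial state uses the strings of Refs. [3,4,8], generated by repeated hopping as in Ref. [5]. Let $\gamma=(x_0,\dots,x_\ell)$ be a self-avoiding walk with steps $s_1,\dots,s_\ell$. Associate with it the configuration that has the first hole at $x_0$, the second at $x_\ell$, and $F=\{x_1,\dots,x_{\ell-1}\}$.

For $\ell\le7$ this configuration determines the walk. Suppose that two different walks have the same ends and the same $n\le8$ sites. Sites that occupy $r$ rows and $r'$ columns span at most $2n-r-r'\le2n-2\sqrt n$ bonds, and each walk uses $n-1$ of them. Each walk therefore has at most three bonds that the other lacks. Every site has the same degree in both walks, so the unshared bonds form one cycle along which the walks alternate. This cycle is a plaquette or the boundary of a $2\times1$ rectangle.

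Deleting the unshared bonds from one walk leaves two end pieces and, respectively, one or two inner pieces. An inner piece joins two sites of the cycle and avoids its other sites. These two sites are not consecutive on the cycle, since otherwise one of the walks would close a loop. For the plaquette, the inner piece must then have at least 6 bonds. For the rectangle, at most one inner piece is the middle bond, and any other has at least 4 bonds. Hence $\ell\ge2+6$ or $\ell\ge3+1+4$, which is a contradiction.

For $\ell\le7$, let $\Phi_\ell$ be the zero-momentum state with amplitude

$$
u(\gamma)=\sum_{j=1}^{\ell}w_j\,s_j,\qquad w_j=\binom{\ell-1}{j-1}, \tag{9}
$$

on the strings of length $\ell$. Reversing $\gamma$ changes the sign of $u$, as Fermi statistics requires. The two Cartesian components of $u$ are the $p_x$ and $p_y$ states. They have the same energy, so their matrix elements can be added.

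A hop that enlarges $F$ extends a string at one of its ends. By Pascal's rule, $u(\gamma)$ is the sum of the amplitudes of the two walks obtained by removing the first or the last step of $\gamma$. Therefore

$$
A^\dagger\Phi_\ell=\Phi_{\ell+1}\qquad(\ell\le6). \tag{10}
$$

Inner products will be taken per site and divided by 8, so that any pattern containing a turn can be given a fixed orientation. Restricting the states to a large box makes them normalizable and changes these quantities only by boundary terms.

The norms are $\nu_\ell=\frac18\sum_\gamma|u(\gamma)|^2$, where the walks start at the origin. First sum over all walks without immediate reversals. The three steps allowed after $s_j$ add up to $s_j$, so the average of $s_i\cdot s_j$ is $3^{-|i-j|}$. The sum is then $\frac12\,3^{\ell-1}\sum_{i,j}w_iw_j3^{-|i-j|}$, which for $\ell=1,\dots,7$ equals

$$
\tfrac12,\quad4,\quad40,\quad424,\quad4624,\quad51304,\quad575920 .
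$$

A walk of this kind that is not self-avoiding contains a loop of 4 or 6 consecutive steps. Table 3 gives the contribution of each loop in each position. Subtracting all of them can only overcount, and it is exact for $\ell\le4$. Thus

$$
\nu_1,\dots,\nu_4=\tfrac12,\ 4,\ 40,\ 416,\qquad \nu_5\ge4468,\quad\nu_6\ge47492,\quad\nu_7\ge503580 . \tag{11}
$$

For the potential energy, call $(i,j)$ a *contact* if $j-i\ge3$ and the sites $x_i,x_j$ are neighbors. The bonds counted by $b$ are those that touch the walk and do not have both ends in $F$. Without contacts their number is $b_1=7$, or $b_\ell=2\ell+6$ for $\ell\ge2$. A contact lowers $b$ by 1 if it involves a hole, and by 2 otherwise. Hence $\langle\Phi_\ell,b\,\Phi_\ell\rangle=b_\ell\nu_\ell-C_\ell$, where $C_1=C_2=0$ and Table 4 gives

$$
C_3=4,\qquad C_4=76,\qquad C_5=1812,\qquad C_6=28232,\qquad C_7\ge0 . \tag{12}
$$

One more state is needed, namely $\Psi=A\Phi_4-10.4\,\Phi_3$. By Eq. (10) it is orthogonal to $\Phi_3$, since $\nu_4/\nu_3=10.4$. The amplitude of $A\Phi_4$ on a three-step string is the sum of $u$ over its self-avoiding extensions. This sum is $13s_1+18s_2+13s_3$, except on ENW, where it is $(0,14)$. The amplitudes of $\Psi$ are therefore

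$$
{\rm EEE}:(2.4,\,0),\qquad{\rm EEN}:(-0.2,\,2.6),\qquad{\rm ENE}:(5.2,\,-2.8),\qquad{\rm ENW}:(0,\,-6.8).
$$

Counting reversed walks, these have multiplicities $\frac12,2,1,1$, and they contribute $97.6$ to $\|\Psi\|^2$.

The rest of $\Psi$ arises when a hole of a four-step string hops across a contact. The resulting configurations have two adjacent holes, one of which touches a domino $F$. Each has $b=12$ and comes from exactly one string, so together they contribute $C_4=76$. Since $b=11$ on ENW and $b=12$ elsewhere on the support of $\Psi$,

$$
\|\Psi\|^2=\langle\Psi,A\Phi_4\rangle=173.6,\qquad\langle\Psi,b\,\Phi_3\rangle=13.6,\qquad\langle\Psi,b\,\Psi\rangle\le12\,\|\Psi\|^2 . \tag{13}
$$

Now take $\Phi=\sum_\ell a_\ell\Phi_\ell+c\,\Psi$, with $c\ge0$. For any $\varepsilon$, Eqs. (10)–(13) give $\langle\Phi,(H-\varepsilon)\Phi\rangle\le\frac J2\mathcal B-\mathcal T-\varepsilon\mathcal N$, where

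$$
\begin{aligned}
\mathcal N&=\sum_\ell a_\ell^2\nu_\ell+173.6\,c^2,\\
\mathcal T&=2\sum_{\ell\ge2}a_{\ell-1}a_\ell\,\nu_\ell+347.2\,c\,a_4,\\
\mathcal B&=\sum_\ell a_\ell^2(b_\ell\nu_\ell-C_\ell)+27.2\,c\,a_3+2083.2\,c^2 .
\end{aligned}\tag{14}
$$

Choose $(a_1,\dots,a_7)=(3000,1760,630,176,40,7,1)$, $c=30$, and $\varepsilon=6.156J-5.764$. For $\ell=5,6,7$ the coefficient of $\nu_\ell$ in $\frac J2\mathcal B-\mathcal T-\varepsilon\mathcal N$ is

$$
a_\ell\big[\big((\ell+3)J-\varepsilon\big)a_\ell-2a_{\ell-1}\big].
$$

It is negative for $J\le0.8$. We may therefore insert the lower bounds of Eq. (11), and set $C_7=0$. This gives

$$
\mathcal N=55\,788\,144,\qquad\mathcal T=321\,584\,456,\qquad\mathcal B=686\,825\,184 .
$$

Since $\mathcal B/2\mathcal N<6.156$ and $\mathcal T/\mathcal N>5.764$,

$$
e_2\le6.156\,J-5.764\qquad(0.4\le J\le0.8). \tag{15}
$$

A shorter state is enough at larger $J$. Take $(a_1,\dots,a_4)=(120,52,13,2)$, with all other coefficients zero. Then $\mathcal N=26440$, $\mathcal T=125632$ and $\mathcal B=261996$, so for every $J$

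$$
e_2\le4.955\,J-4.751 . \tag{16}
$$

Finally, diagonalizing $H$ in the span of $\Phi_1$ and $\Phi_2$ gives, with $s=3J/2$ as before,

$$
e_2\le\tfrac72J-8\mu,\qquad\mu=\tfrac1{16}\big(\sqrt{s^2+32}-s\big). \tag{17}
$$

The bounds can now be combined. The energy $e_1$ is an infimum of linear functions of $J$, so it is concave. On an interval where $e_2$ has a linear upper bound, it is therefore enough to check Eq. (2) at the two ends.

- For $0.4\le J\le0.8$, Eqs. (8) and (15) give $\Delta_2\le-3.3016+3.292=-0.0096$ at the left end and $\Delta_2\le-0.091$ at the right end. Both are below $-J/50$.
- For $0.8\le J\le2$, Eqs. (8) and (16) give $-0.039$ and $-0.417$ at the two ends. Both are again below $-J/50$.
- For $J\ge2$, Eqs. (6) and (17) give $\Delta_2\le-J/2+8(\lambda-\mu)$. Here $\lambda>\mu$, while $d\lambda/ds=-\lambda/\sqrt{s^2+4}$ and $d\mu/ds=-\mu/\sqrt{s^2+32}$. Thus $\lambda-\mu$ decreases with $J$, and its value at $J=2$ gives $\Delta_2\le-J/2+0.73<-J/50$.

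This completes the proof of Eq. (2).

It remains to connect this result with periodic $L\times L$ clusters, $L$ even. A two-hole trial state of finite support fits into every large cluster. The upper limit of the two-hole cluster energies is therefore at most $e_2$.

For one hole, apply the standard localization formula [11] to the hole position. This confines the hole to a square $Q$ of side $R$, at an energy cost $O(R^{-2})$ independent of $L$. The spins outside $Q$ are then frozen, and each frozen pattern can be treated separately.

Suppose first that every row missing $Q$ contains a pair of parallel neighboring spins, or that every such column does. Then the energy is at least $J(L-R)/2-4$, which exceeds $e_1$ for large $L$. Otherwise some row and some column miss $Q$ and are perfectly ordered. Since they cross, they belong to the same Néel pattern. Cut the cluster along them and continue that pattern to the whole plane. This changes neither $b$ nor the hops inside $Q$, so the energy is at least $e_1$. Letting $L\to\infty$ and then $R\to\infty$ shows that the upper limit of the cluster binding energies obeys Eq. (2).

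The bounds are consistent with the extrapolated energies of Ref. [5]. At $J=0.4$ those are $e_1=-1.63148$ and $e_2=-3.4012$, compared with $e_1\ge-1.646$ and $e_2\le-3.3016$ here. The one-hole bound thus loses about $0.015t$, and the trial state about $0.10t$. The coupling at which the proof stops is set mainly by the variational side, which is the side that a reduced basis calculation improves.

The limits of the result should be stated. It places the coupling above which holes always bind at or below $0.4t$, but it does not reach the numerical estimate $0.18t$. It also does not show that binding fails anywhere. At very small $J_z/t$, holes are expected to bind again inside a ferromagnetic bubble [12,13]. Whether the pairs stay separate at finite doping, form stripes, or phase separate is not decided by Eq. (2).

In summary, the one-hole energy of the two dimensional $t$–$J_z$ model has been bounded from below on the infinite lattice. The argument treats twelve configurations individually and controls all the others through the inequality $p\ge4k+2m$. Together with an explicit string state, it proves that two holes bind for every $J_z/t\ge0.4$, with no extrapolation in the size of the cluster or of the basis.

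## Tables

**Table 1.** Named one-hole configurations. Triples denote classes $(p,k,m)$. One has $I=k/g$, except in the last two rows, where $I=1/g+1/1.6$. The values of $I+O$ are rounded up.

| Configuration | $k$ | $b$ | $g$ | Children | $O$ | $I+O$ | $0.2b+1.646$ |
|---|---|---|---|---|---|---|---|
| $F=\emptyset$ | 0 | 4 | – | 4 × E | 2.444 | 2.444 | 2.446 |
| E | 1 | 7 | 0.611 | EE, 2 × EN | 1.409 | 3.046 | 3.046 |
| EE | 1 | 9 | 0.423 | EEE, 2 × EEN | 1.078 | 3.443 | 3.446 |
| EN | 1 | 9 | 0.493 | ENN, ENE, ENW | 1.415 | 3.444 | 3.446 |
| EEE | 1 | 11 | 0.354 | (10,1,0), 2 × (10,1,1) | 1.012 | 3.837 | 3.846 |
| EEN | 1 | 11 | 0.362 | (10,1,0), (10,1,1), EENW | 1.075 | 3.838 | 3.846 |
| ENN | 1 | 11 | 0.358 | (10,1,0), (10,1,1), (10,1,2) | 1.047 | 3.841 | 3.846 |
| ENE | 1 | 11 | 0.357 | (10,1,0), (10,1,1), ENES | 1.035 | 3.837 | 3.846 |
| ENW | 2 | 10 | 0.700 | 2 × ENWN | 0.784 | 3.642 | 3.646 |
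| ENWN | 1 | 11 | 0.392 | (10,1,0), (10,1,1), (10,2,0) | 1.292 | 3.844 | 3.846 |
| EENW | 2 | 12 | 0.410 | (10,1,1), (10,2,0) | 0.974 | 4.039 | 4.046 |
| ENES | 2 | 12 | 0.370 | 2 × (10,1,1) | 0.694 | 4.022 | 4.046 |

**Table 2.** All other one-hole configurations, by class $(p,k)$ or $(p,k,m)$. Here $I=k/g$, and the values of $I+\bar O$ are rounded up.

| Class | $b$ | $g$ | $\bar O$ | $I+\bar O$ | $0.2b+1.646$ |
|---|---|---|---|---|---|
| (4,0) | 8 | – | 2(0.90) + 2(0.71) | 3.220 | 3.246 |
| (6,0) | 10 | – | 3(1.0) + 0.425 | 3.425 | 3.646 |
| $p\ge8,\ k=0$ | ≥ 12 | – | 4(0.83) | 3.320 | ≥ 4.046 |
| (8,1) | 11 | 0.71 | 2(1.0) + 0.425 | 3.834 | 3.846 |
| (8,2) | 10 | 0.90 | 2(0.71) | 3.643 | 3.646 |
| (10,1,0) | 13 | 0.318 | 3(0.365) | 4.240 | 4.246 |
| (10,1,1) | 13 | 0.347 | 2(0.365) + 0.63 | 4.242 | 4.246 |
| (10,1,2) | 13 | 0.382 | 0.365 + 2(0.63) | 4.243 | 4.246 |
| (10,1,3) | 13 | 0.425 | 3(0.63) | 4.243 | 4.246 |
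| (10,2,0) | 12 | 0.627 | 2(0.425) | 4.040 | 4.046 |
| (10,2,1) | 12 | 1.0 | 1.6 + 0.425 | 4.025 | 4.046 |
| (12,1) | 15 | 0.365 | 2(0.75) + 0.40 | 4.640 | 4.646 |
| (12,2) | 14 | 0.63 | 2(0.63) | 4.435 | 4.446 |
| (12,3) | 13 | 0.79 | 0.425 | 4.223 | 4.246 |
| (14,1) | 17 | 0.40 | 3(0.83) | 4.990 | 5.046 |
| (14,2) | 16 | 0.57 | 0.75 + 0.57 | 4.829 | 4.846 |
| (14,3) | 15 | 0.75 | 0.63 | 4.630 | 4.646 |
| $p\ge16,\ 1\le k\le4$ | $\ge20-k$ | 0.83 | $0.83(4-k)$ | $3.32+0.375k$ | $\ge5.646-0.2k$ |

**Table 3.** Sums of $|u|^2$ over walks without immediate reversals that contain a given loop. An asterisk is a free step, and the factor 2 accounts for the reversed position of the loop. Free steps with weights $d_1,d_2,\dots$, counted outward from a fixed step $s_0$, contribute a vector of mean $s_0\sum_jd_j3^{-j}$ and mean square $\sum_{i,j}d_id_j3^{-|i-j|}$. For example, the fixed steps of ENWS∗∗ give $(-9,-5)$, and the entry is $9\,(106+\frac{88}3+\frac{160}9)=1378$.

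| $\ell$ | Walks | Sum | Factor |
|---|---|---|---|
| 4 | ENWS | 8 | 1 |
| 5 | ENWS∗ | 78 | 2 |
| 6 | ENWS∗∗ | 1378 | 2 |
| 6 | ∗ENWS∗ | 408 | 1 |
| 6 | EENWWS, ENWWSE, NWWSEE | 162 + 324 + 162 | 1 |
| 7 | ENWS∗∗∗ | 23788 | 2 |
| 7 | ∗ENWS∗∗ | 6174 | 2 |
| 7 | EENWWS∗, ENWWSE∗, NWWSEE∗ | 2580 + 2542 + 1086 | 2 |

**Table 4.** Sums of $|u|^2$ over self-avoiding walks with a given contact. An asterisk is now any step that keeps the walk self-avoiding. The factor is the reduction of $b$, doubled when reversing the walk moves the contact to a different position.

| $\ell$ | Contact | Walks | Sum | Factor |
|---|---|---|---|---|
| 3 | (0,3) | ENW | 4 | 1 |
| 4 | (0,3) | ENWW, ENWN | 18 + 20 | 2 |
| 5 | (0,3) | ENWW∗, ENWN∗ | 312 + 286 | 2 |
| 5 | (1,4) | EENWW, EENWN, NENWW, NENWN | 36 + 50 + 50 + 64 | 2 |
| 5 | (0,5) | EENWW, ENWWS, NWWSE | 36 + 90 + 90 | 1 |
| 6 | (0,3) | ENWW∗∗, ENWN∗∗ | 4022 + 3286 | 2 |
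| 6 | (1,4) | EENWW∗, EENWN∗, NENWW∗, NENWN∗ | 402 + 756 + 686 + 878 | 4 |
| 6 | (0,5) | EENWW∗, ENWWS∗, NWWSE∗ | 402 + 762 + 200 | 2 |
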